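\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Constant mean curvature foliations of globally hyperbolic
$AdS_3$ spacetimes: a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Barbot, B\'eguin and
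Zeghib~\cite{BBZ}:

\begin{theo}
\label{t.main}
Every maximal globally hyperbolic spacetime $M$ which is locally modelled on
$AdS_3$ and has closed orientable Cauchy surfaces carries exactly one CMC time
function $\tau$. This function is real-analytic and maps $M$ onto $\RR$. Its
fibers are Cauchy surfaces, and they are the only compact spacelike surfaces
of constant mean curvature in $M$.
\end{theo}

Spacetimes are connected and time-oriented; surfaces are smooth and have no
boundary. A \emph{Cauchy surface} is a spacelike surface met exactly once by
each inextendible causal curve, and a spacetime which has one is
\emph{globally hyperbolic}. \emph{Maximal} means that $M$ has no
non-surjective isometric embedding into a globally hyperbolic spacetime
locally modelled on $AdS_3$. We shall use this only for embeddings which send
a Cauchy surface to a Cauchy surface. A \emph{CMC time function} is a
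submersion $\tau:M\to\RR$, strictly increasing along future-directed timelike
curves, whose fiber $\tau^{-1}(c)$ is spacelike with constant mean curvature
$c$, for every $c$.

\bigskip

The proofs of Theorem~\ref{t.main} known to us rest on \emph{barriers}, that
is, on surfaces which confine the desired CMC surface. In~\cite{BBZ}, barriers
are obtained from Mess' description of $M$~\cite{Mes} by smoothing the
boundary of the convex hull of the limit set. A theorem of Gerhardt~\cite{Ger}
then yields one CMC surface, a theorem of Andersson, Moncrief and
Tromba~\cite{AMT} based on Teichm\"uller theory yields the foliation, and
genus one requires a separate classification. Andersson, Barbot, B\'eguin and
Zeghib~\cite{ABBZ} later found a more direct proof, valid in every dimension.
It still needs the structure theory of $M$ and an existence theorem between
barriers, which are now provided by the non-smooth level sets of the
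cosmological time. Trebeschi~\cite{Tre} obtains the theorem from an asymptotic
Plateau problem, solved by means of barriers, Dirichlet problems and interior
estimates.

The proof below uses none of these tools, nor the boundary at infinity of
$AdS_3$, and it does not distinguish between genera. We take an arbitrary
Cauchy surface and move it with normal speed $c-H$, where $H$ is its mean
curvature. The speed decays exponentially, so the surface converges and there
is no need to confine it. The results quoted without proof are classical:
basic causality theory, the second variation of length, maximum principles,
short-time existence for scalar parabolic equations, linear Schauder theory,
and analyticity of solutions of elliptic systems.

\bigskip

Several ingredients have a history. The flow and its evolution equations are
due to Ecker and Huisken~\cite{EH}, whose long-time results require the
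surfaces to stay in a compact region. It is combined with barriers
in~\cite{GL}, and with convexity in anti-de Sitter space in the appendix
of~\cite{BS}. The closest precedent is the work of Smoczyk~\cite{Smo}, who
obtains exponential convergence to a surface with $H=0$, without barriers, for
a different flow and under the assumption $|\lambda\mu|<1$ on the initial
principal curvatures. Chen and Wu~\cite{CW}, working with asymptotically flat
data of small mean curvature, use time-integrable bounds on the speed and
enlarge the spacetime as the flow proceeds. Our contribution is to observe
that in $AdS_3$ such a scheme works for every initial Cauchy surface and every
$c$, by the maximum principle alone, and that all of Theorem~\ref{t.main}
follows. The sources of the auxiliary arguments are indicated where they
occur.

\subsection*{Outline of the proof of Theorem~\ref{t.main}}

The core of the paper is section~\ref{s.flow}. Along the flow, the speed
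$u=c-H$ and the shape operator $A$ satisfy
\begin{align*}
(\partial_t-\Delta)u&=-(|A|^2+2)\,u,\\
(\partial_t-\Delta)A&=-|A|^2A+\text{terms of lower degree in $A$}.
\end{align*}
Neither equation involves the position of the surface in $M$. The first gives
$u=O(e^{-2t})$, and the second bounds $A$ and all its derivatives.
Consequently the surfaces, once developed in the model space, converge to a
smooth spacelike surface. We show in section~\ref{s.maximal} that, by
maximality, such a limit still lies in $M$. Hence there is a CMC Cauchy
surface $\Sigma_c$ for every $c\in\RR$.

Section~\ref{s.CMC} contains the general facts which compare CMC surfaces and
deform them analytically. In section~\ref{s.end} they show that the surfaces
$\Sigma_c$ are the fibers of the required function.

\section{Uniqueness and analyticity of CMC surfaces}
\label{s.CMC}

\subsection{The mean curvature and its variation}

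We view $AdS_3$ as the quadric $\langle x,x\rangle=-1$ in $\RR^4$ with a
scalar product of signature $(2,2)$. Let $F$ be a spacelike immersion of a
surface in $AdS_3$, with induced metric $h$ and future unit normal $\nu$. The
\emph{shape operator} $A$ is defined by $d\nu=-dF\circ A$, and the \emph{mean
curvature} is $H=\tr A$; these are the conventions of~\cite{BBZ}. Norms,
$\nabla$ and $\Delta=\tr\nabla^2$ refer to $h$, and Hessians are regarded as
endomorphisms. All this is local, so it applies to surfaces in $M$.

By the Gauss equation, $h$ has curvature $K=-1-\det A$. Using the Codazzi
equation twice and commuting two derivatives, one gets Simons' identity
\begin{equation}
\label{e.simons}
\Delta A=\Hess H+K(2A-HI).
\end{equation}

\begin{lemma}
\label{l.variation}
If a family of spacelike immersions satisfies $\partial_tF=u\nu$, then
\begin{gather}
\partial_t\partial_iF=(\partial_iu)\,\nu-u\,dF(A\partial_i),\qquad
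\partial_t\nu=dF(\grad u)-uF,\label{e.frame}\\
\partial_th=-2u\,h(A\cdot,\cdot),\qquad
\partial_tA=-\Hess u+u(A^2+I).\label{e.hA}
\end{gather}
In particular $\partial_tH=Lu$, where $L=-\Delta+|A|^2+2$.
\end{lemma}

\begin{proof}
The first formula is the expansion of $\partial_i(u\nu)$, and it gives
$\partial_th$. The formula for $\partial_t\nu$ comes from differentiating
$\langle\nu,F\rangle=\langle\nu,\partial_iF\rangle=0$ and
$\langle\nu,\nu\rangle=-1$. Finally, differentiate $d\nu=-dF\circ A$ in $t$
and take tangential parts: this gives $\Hess u-uI=uA^2-\partial_tA$.
\end{proof}

Let $\Sigma$ be a spacelike surface in $M$. A nearby surface is the
\emph{normal graph} $x\mapsto\exp_x(w(x)\nu(x))$ of a function $w$ on
$\Sigma$. In local coordinates its mean curvature has the form
\begin{equation}
\label{e.graph}
\cH(w)=-a^{ij}(x,w,dw)\,\partial_i\partial_jw+b(x,w,dw),
\qquad a^{ij}(x,0,0)=h^{ij}(x),
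\end{equation}
and the linearization of $\cH$ at $0$ is $L$.

\subsection{Comparison of CMC surfaces}

The first statement is the usual tangency argument, as in~\cite{BBZ}.

\begin{prop}
\label{p.tangency}
Let $\tau$ be a CMC time function on $M$, and let $S$ be a compact spacelike
surface with constant mean curvature $c$. Then $\tau=c$ on $S$.
\end{prop}

\begin{proof}
Near a point $p$ where $\tau|_S$ is maximal, write $S$ as the normal graph of
a function $w$ over the fiber of $\tau$ through $p$. Then $w\leq0$ and
$w(p)=0$, so \eqref{e.graph} gives
$c=\cH(w)(p)\geq\cH(0)(p)=\max_S\tau$. In the same way, $c\leq\min_S\tau$.
\end{proof}

The second one goes back to Hawking~\cite{HE} and to Brill and
Flaherty~\cite{BF}. We write $I^+$ and $I^-$ for the chronological future and
past. Recall that $M$ is the disjoint union of $I^-(\Sigma)$, $\Sigma$ and
$I^+(\Sigma)$ whenever $\Sigma$ is a Cauchy surface.

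\begin{prop}
\label{p.compare}
Let $\Sigma,\Sigma'$ be Cauchy surfaces of $M$ with constant mean curvatures
$c,c'$.

\noindent\emph{(i)} If $\Sigma'$ meets $I^+(\Sigma)$, then $c<c'$. In
particular, $c=c'$ implies $\Sigma=\Sigma'$.

\noindent\emph{(ii)} If $c>0$, every future-directed timelike curve starting
on $\Sigma$ has length at most $2/c$.
\end{prop}

\begin{proof}
(i) By global hyperbolicity and compactness, there is a longest
future-directed causal curve from $\Sigma$ to $\Sigma'$
\cite[Chapter~14]{ON}. It is a timelike geodesic $\gamma:[0,\ell]\to M$,
parametrized by length and orthogonal to both surfaces. Let $e_1,e_2$ be
parallel orthonormal fields along $\gamma$, normal to $\dot\gamma$, and let
$\phi$ be a function on $[0,\ell]$. Vary $\gamma$ in the direction
$\phi e_i$, keeping its ends on the surfaces. In curvature $-1$, the second
variation of length \cite[Chapter~10]{ON} is
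$$\phi(0)^2\langle Ae_i,e_i\rangle-\phi(\ell)^2\langle A'e_i,e_i\rangle
-\int_0^\ell(\dot\phi^2-\phi^2)\,ds,$$
where $A,A'$ are the shape operators at the two ends. This quantity is
non-positive, and summing over $i$ gives
\begin{equation}
\label{e.second}
c\,\phi(0)^2-c'\phi(\ell)^2\leq2\int_0^\ell(\dot\phi^2-\phi^2)\,ds.
\end{equation}
For $\phi=1$ we get $c-c'\leq-2\ell<0$. If $c=c'$, neither surface meets the
future of the other, so they coincide.

(ii) Replace $\Sigma'$ by the endpoint of the given curve. Then
\eqref{e.second} holds for functions with $\phi(\ell)=0$, and
$\phi(s)=1-s/\ell$ gives $c\leq2/\ell$.
\end{proof}

\subsection{The analytic foliation near a CMC surface}

The charts with values in $AdS_3$ make $M$ a real-analytic Lorentzian
manifold. We use the following regularity theorem (see~\cite{Mor}): a
$C^{2,\alpha}$ solution of a real-analytic second order system, with as many
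equations as unknowns, is real-analytic if the linearization of the system
along this solution is elliptic.

\begin{prop}
\label{p.local}
Let $\Sigma\subset M$ be a compact embedded spacelike surface with constant
mean curvature $c$. Then $\Sigma$ is analytic. Moreover, there is an analytic
diffeomorphism $\Phi$ from $\Sigma\times(c-\delta,c+\delta)$ onto a
neighbourhood of $\Sigma$, with $\Phi(x,c)=x$, such that each surface
$\Phi(\Sigma\times\{z\})$ is spacelike with constant mean curvature $z$, and
$\partial_z\Phi$ is timelike and future-directed.
\end{prop}

As in~\cite{Tre}, we invert $\cH$ analytically. We allow $z$ to be complex in
order to obtain analyticity in $x$ and $z$ jointly.

\begin{proof}
In analytic coordinates, $\Sigma$ is locally the graph of a solution of an
analytic elliptic equation. So $\Sigma$ is analytic, and so are the
coefficients in~\eqref{e.graph}. Since H\"older spaces are Banach algebras,
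$\cH$ extends to a holomorphic map from a neighbourhood of $0$ in
$C^{2,\alpha}(\Sigma,\CC)$ to $C^{0,\alpha}(\Sigma,\CC)$. Its differential $L$
at $0$ is invertible, because $|A|^2+2>0$. The inverse function theorem gives
a holomorphic family $w_z$, for $z$ in a small disc centered at $c$, with
$\cH(w_z)=z$ and $w_c=0$. By local uniqueness, $w_z$ is real when $z$ is real.

The function $W(x,z)=w_z(x)$ is $C^{2,\alpha}$, and it is harmonic in
$z=z_1+iz_2$. Hence
$$\cH(W)-\partial_{z_1}^2W-\partial_{z_2}^2W=z,$$
where $\cH$ acts in the variable $x$. This is an analytic system for the real
and imaginary parts of $W$. Its principal symbol is the multiplication by the
complex number $a^{ij}\xi_i\xi_j+\eta_1^2+\eta_2^2$. If the disc is small,
this number has positive real part for $(\xi,\eta)\neq0$. So the system is
elliptic, and $W$ is analytic.

The function $v=\partial_zw_z|_{z=c}$ satisfies $Lv=1$. At a minimum of $v$ we
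have $(|A|^2+2)v=1+\Delta v\geq1$, so $v>0$. Therefore $\partial_zw_z>0$ for
real $z$ near $c$, and $\Phi(x,z)=\exp_x(w_z(x)\nu(x))$ has the required
properties.
\end{proof}

\section{Equivariant surfaces and maximality}
\label{s.maximal}

The universal cover of $AdS_3$ is $X=\RR\times\HH^2$ with the metric
$-\cosh^2\!r\,d\theta^2+g_{\HH^2}$, where $r$ is the distance to a base point
of $\HH^2$ and $\partial_\theta$ points to the future. From now on we fix a
Cauchy surface $\Sigma$ of $M$. Let $\Gamma=\pi_1(\Sigma)=\pi_1(M)$, and let
$\wt\Sigma\subset\wt M$ be the universal covers. The developing map
$\cD:\wt M\to X$ is a local isometry preserving the time orientation. It is
equivariant for an action of $\Gamma$ on $X$ by isometries, the holonomy.

\begin{defi}
An \emph{equivariant surface} is a $\Gamma$-equivariant spacelike immersion
$F:\wt\Sigma\to X$, or its image. A \emph{slice} is a spacelike immersion
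$f:\Sigma\to M$ which lifts to a $\Gamma$-equivariant map
$\wt\Sigma\to\wt M$.
\end{defi}

The inclusion of $\Sigma$ is a slice, and so is any spacelike immersion
homotopic to a slice. Our aim is to show that slices cannot leave $M$ while
converging to an equivariant surface. The three lemmas below belong to the
elementary part of Mess' work~\cite{Mes} (see also \cite[section~5]{BBZ}); we
include their proofs.

We need two facts from causality theory. The \emph{Cauchy development} $D(S)$
of a surface $S\subset X$ is the set of points $p$ such that every
inextendible causal curve through $p$ meets $S$. It clearly contains every
open set of which $S$ is a Cauchy surface.

\smallskip

\noindent(a) If $S$ is spacelike, acausal and closed as a subset of $X$, then
$D(S)$ is open and has $S$ as a Cauchy surface. For every compact
$Q\subset D(S)$, the set $Q_S$ of points of $S$ causally related to a point of
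$Q$ is relatively compact in $S$ \cite[Chapter~14]{ON}.

\smallskip

\noindent(b) A spacetime with a Cauchy surface homeomorphic to $\Sigma$ is
homeomorphic to $\RR\times\Sigma$, in such a way that the first coordinate
increases from $-\infty$ to $+\infty$ along each inextendible future-directed
causal curve~\cite{Gero}.

\begin{lemma}
\label{l.graph}
An equivariant surface $F$ is an embedding onto an acausal graph $S$ over the
whole of $\HH^2$. The quotient $\Gamma\backslash D(S)$ is a globally
hyperbolic spacetime with Cauchy surface $\Gamma\backslash S$.
\end{lemma}

\begin{proof}
The metric induced by $F$ is $\Gamma$-invariant, hence complete. The
composition of $F$ with the projection $X\to\HH^2$ does not decrease the
length of tangent vectors. So it is a covering map, and thus a
diffeomorphism. Since the graph $S$ is spacelike, a future-directed causal
curve can meet it only by crossing from below to above, hence at most once.

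It follows that $\Gamma$ acts freely and properly on the plane $S$; in
particular it has no torsion. If $Q\subset D(S)$ is compact and $\gamma Q$
meets $Q$, then $\gamma Q_S$ meets $Q_S$. By (a), this happens for finitely
many $\gamma\in\Gamma$. So the action on $D(S)$ is proper. Its stabilizers are
finite, hence trivial. The last assertion follows by lifting causal curves.
\end{proof}

\begin{lemma}
\label{l.same}
Let $S,S'$ be equivariant surfaces with $S'\subset D(S)$. Then $S'$ is a
Cauchy surface of $D(S)$, and $D(S')=D(S)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ preserves the time orientation, it preserves each side of the
graph $S'$. So the compact surface $\Gamma\backslash S'$ separates
$\Gamma\backslash D(S)$ into a lower and an upper part. Let $s$ be the
coordinate on $\Gamma\backslash D(S)$ given by (b), and choose $R$ such that
$|s|<R$ on $\Gamma\backslash S'$. The connected set $\{s>R\}$ misses
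$\Gamma\backslash S'$ and is reached from it by future-directed causal curves,
so it lies in the upper part. Likewise $\{s<-R\}$ lies in the lower part.
Hence every inextendible causal curve of $D(S)$ crosses $S'$, and does so only
once by Lemma~\ref{l.graph}. This proves the first assertion, and gives
$D(S)\subset D(S')$. In particular $S\subset D(S')$, and we may exchange the
two surfaces.
\end{proof}

\begin{lemma}
\label{l.develop}
Let $S_0=\cD(\wt\Sigma)$. Then $\cD$ is an isometry from $\wt M$ onto
$D(S_0)$.
\end{lemma}

\begin{proof}
The orbits of the vector field $\cD^*\partial_\theta$ are inextendible
timelike curves in $\wt M$, so each of them meets $\wt\Sigma$. The map $\cD$
sends each orbit injectively into a line $\RR\times\{y\}$, and distinct orbits
go to distinct lines by Lemma~\ref{l.graph}. Thus $\cD$ is injective. Its
image has $S_0$ as a Cauchy surface, so it lies in $D(S_0)$. The resulting
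isometric embedding $M\to\Gamma\backslash D(S_0)$ is onto, because $M$ is
maximal.
\end{proof}

We now identify $\wt M$ with $D(S_0)\subset X$. Slices then correspond to
equivariant surfaces contained in $\wt M$.

\begin{coro}
\label{c.closed}
\emph{(i)} Every slice is an embedding onto a Cauchy surface of $M$.

\noindent\emph{(ii)} If equivariant surfaces $F_t:\wt\Sigma\to\wt M$ converge
locally uniformly, as $t\to T$, to an equivariant surface
$F_T:\wt\Sigma\to X$, then $F_T$ takes its values in $\wt M$.
\end{coro}

\begin{proof}
Item (i) follows from Lemmas~\ref{l.graph} and~\ref{l.same}. For (ii), let
$S_t$ be the image of $F_t$. The set $D(S_T)$ is open and $\Gamma$-invariant.
For $t$ close to $T$, it contains the image under $F_t$ of a compact
fundamental domain, hence all of $S_t$. Two applications of
Lemma~\ref{l.same} give $D(S_T)=D(S_t)=\wt M$.
\end{proof}

\section{Existence of CMC Cauchy surfaces}
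\label{s.flow}

\begin{theo}
\label{t.flow}
For every $c\in\RR$ and every slice $f_0$, the equation
\begin{equation}
\label{e.flow}
\partial_tf=(c-H)\,\nu
\end{equation}
has a solution $(f_t)_{t\geq0}$ consisting of slices. As $t\to\infty$, it
converges smoothly to a slice with constant mean curvature $c$.
\end{theo}

For normal graphs over $f_0$, and up to reparametrization, \eqref{e.flow}
reads $\partial_tw=m(x,w,dw)\,(c-\cH(w))$ with $m>0$. By~\eqref{e.graph}, this
is a quasilinear parabolic equation on a closed surface, so it has a smooth
solution for a short time (see~\cite{EH}). Let $[0,T)$, with $0<T\leq\infty$,
be the maximal interval on which \eqref{e.flow} has a solution by spacelike
immersions in $M$. These immersions are homotopic to $f_0$, so they are
slices. Set $u=c-H$. Below, $C$ and $\delta$ denote positive constants which
may change from line to line and depend on the order of differentiation, but
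not on $t$.

\subsection{Exponential decay of the speed}

Lemma~\ref{l.variation} and the identity~\eqref{e.simons} give
\begin{align}
(\partial_t-\Delta)u&=-(|A|^2+2)\,u,\label{e.u}\\
(\partial_t-\Delta)A&=(c-H)(A^2+I)+(1+\det A)(2A-HI)\notag\\
&=(2-|A|^2)A+cA^2+(c-2H)I.\label{e.A}
\end{align}
To check the last equality, let $\lambda,\mu$ be the eigenvalues of $A$. On an
eigenvector for $\lambda$, both sides act by
$c(\lambda^2+1)-2\mu-\lambda(\lambda^2+\mu^2)$.

We use the maximum principle in the following form. If a function
$\phi\geq0$ on $\Sigma\times[0,T)$ satisfies
$(\partial_t-\Delta)\phi\leq-a\phi+b$, with constants $a>0$ and $b\geq0$, then
$\phi\leq e^{-at}\max\phi(\cdot,0)+b/a$.

The next lemma exploits the favourable sign of the cubic term in~\eqref{e.A},
as in \cite{CY,EH}. The treatment of derivatives, here and in
subsection~\ref{ss.convergence}, is of the kind familiar since~\cite{Ham}.

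\begin{lemma}
\label{l.bounded}
For every $k\geq0$, the function $q_k=|\nabla^kA|^2$ is bounded on
$\Sigma\times[0,T)$.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}
\label{e.induction}
q_k\leq C\qquad\text{and}\qquad(\partial_t-\Delta)q_k\leq-2q_{k+1}+C.
\end{equation}
Since $q_0=\tr A^2$, equation~\eqref{e.A} gives
$$(\partial_t-\Delta)q_0=-2q_1-2|A|^4+4|A|^2+2c\tr A^3+2(c-2H)H.$$
The quartic term dominates the terms which follow it, so the right-hand side
is at most $-2q_1-q_0+C$. The maximum principle gives \eqref{e.induction} for
$k=0$.

Write $\cP_k$ for any tensor which is a linear combination, with constant
coefficients, of contractions of products of $h$, $h^{-1}$ and
$\nabla^{i_1}A\otimes\dots\otimes\nabla^{i_m}A$, where $i_1+\dots+i_m=k$. The
curvature $K$, the tensor $\partial_th$ and the right-hand side of~\eqref{e.A}
are of type $\cP_0$. The time derivative of the Christoffel symbols $\omega$
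of $h$ is a tensor, linear in $\nabla\partial_th$, hence of type $\cP_1$. So,
for every tensor $B$,
$$(\partial_t-\Delta)\nabla B=\nabla(\partial_t-\Delta)B
+\cP_1*B+\cP_0*\nabla B,$$
where $*$ stands for a sum of contractions. It follows that
$(\partial_t-\Delta)\nabla^kA=\cP_k$ for every $k$.

Let $k\geq1$, and assume \eqref{e.induction} for smaller indices. Each term of
$\cP_k$ contains at most one factor $\nabla^kA$, and its other factors are
bounded. The tensor $\partial_th$ is bounded too. Hence there is $C_k>0$ with
\begin{equation}
\label{e.qk}
(\partial_t-\Delta)q_k\leq-2q_{k+1}+C_k(1+q_k).
\end{equation}
By the induction hypothesis, $\phi=q_k+(C_k+1)q_{k-1}$ satisfies
$(\partial_t-\Delta)\phi\leq-q_k+C\leq-\phi+C'$. So $\phi$ is bounded, and
therefore so is $q_k$. Now \eqref{e.qk} gives the second half
of~\eqref{e.induction}.
\end{proof}

\begin{lemma}
\label{l.decay}
For every $k\geq0$, we have $|\nabla^ku|\leq Ce^{-\delta t}$ on
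$\Sigma\times[0,T)$.
\end{lemma}

\begin{proof}
By~\eqref{e.u}, $(\partial_t-\Delta)u^2\leq-4u^2$, so $|u|\leq Ce^{-2t}$. For
a tensor $B$ on a closed Riemannian manifold and a unit vector $e$, Taylor's
formula along the geodesic tangent to $e$, in a parallel frame, gives
$$|\nabla_eB|\leq\frac2\rho\sup|B|+\frac\rho2\sup|\nabla^2B|
\qquad\text{for every }\rho>0.$$
Suppose that $|\nabla^ku|\leq Ce^{-\delta t}$, and take $B=\nabla^ku$ and
$\rho=e^{-\delta t/2}$. Since $\nabla^{k+2}u=-\nabla^{k+2}H$ is bounded by
Lemma~\ref{l.bounded}, we get $|\nabla^{k+1}u|\leq Ce^{-\delta t/2}$.
\end{proof}

\subsection{Convergence of the surfaces}
\label{ss.convergence}

\begin{prop}
\label{p.limit}
Whether $T$ is finite or not, $f_t$ converges smoothly to a slice $f_T$ as
$t\to T$.
\end{prop}

\begin{proof}
Lift the $f_t$ to a smooth family of equivariant surfaces
$F_t:\wt\Sigma\to\wt M$, and work in a small coordinate disc of $\wt\Sigma$.
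Say that a tensor \emph{decays} if it and each of its covariant derivatives
are $O(e^{-\delta t})$. By Lemmas~\ref{l.bounded} and~\ref{l.decay}, the
tensors $u$, $du$, $\grad u$, $uA$, $\partial_th$ and $\partial_t\omega$
decay. Integrating $|\partial_th|\leq Ce^{-\delta t}$, we get
\begin{equation}
\label{e.metrics}
C^{-1}h_0\leq h_t\leq Ch_0.
\end{equation}

\smallskip

\noindent\emph{Claim. The components of a decaying tensor $B$, and all their
spatial partial derivatives, are $O(e^{-\delta t})$.}

\smallskip

\noindent By~\eqref{e.metrics}, norms control components. A partial derivative
of order $k$ of a component of $B$ is a linear combination of components of
$B,\nabla B,\dots,\nabla^kB$, whose coefficients are polynomials in the
partial derivatives of $\omega$ of order less than $k$. If the latter are
bounded, the claim holds at order $k$. Applying it to $B=\partial_t\omega$ and
integrating in $t$, we see that the derivatives of $\omega$ of order $k$ are
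bounded too. The claim follows by induction.

\smallskip

Project $F_t$ to the quadric $AdS_3\subset\RR^4$, and let $E$ be the
$4\times4$ matrix with columns $F,\nu,\partial_1F,\partial_2F$. The equations
$\partial_tF=u\nu$ and~\eqref{e.frame} form a linear system
$$\partial_tE=EN,$$
in which the nonzero entries of $N$ are, up to sign, components of $u$, $du$,
$\grad u$ and $uA$. By the claim, $N$ and all its spatial derivatives are
$O(e^{-\delta t})$. Gronwall's lemma shows that $E$ is bounded. If the
derivatives of $E$ of order less than $|\beta|$ are bounded, then
$\partial_t\partial^\beta E=(\partial^\beta E)N+O(e^{-\delta t})$, and
Gronwall's lemma bounds $\partial^\beta E$ as well. Thus
$\partial_t\partial^\beta E=O(e^{-\delta t})$ for every multi-index $\beta$,
and $E$ converges with all its derivatives as $t\to T$.

Since $X\to AdS_3$ is a covering and $F_t$ is continuous in $t$, the maps
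$F_t$ themselves converge smoothly on compact sets to a map
$F_T:\wt\Sigma\to X$. This map is equivariant, and it is a spacelike immersion
by~\eqref{e.metrics}. By Corollary~\ref{c.closed}, it takes its values in
$\wt M$, so it defines a slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.flow}]
If $T$ were finite, we could restart the flow at the slice $f_T$. The two
solutions would fit together smoothly, since \eqref{e.flow} expresses time
derivatives in terms of spatial ones. This contradicts the definition of $T$.
So $T=\infty$, and the slice $f_\infty$ has mean curvature $c$ by
Lemma~\ref{l.decay}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}
\label{s.end}

By Theorem~\ref{t.flow} and Corollary~\ref{c.closed}, there is for every
$c\in\RR$ a slice whose image $\Sigma_c$ is a Cauchy surface with constant
mean curvature $c$. By Proposition~\ref{p.compare}, it is the only such Cauchy
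surface. Apply Proposition~\ref{p.local} to $\Sigma_c$. The leaves of the
resulting foliation are spacelike deformations of a slice, so they are Cauchy
surfaces. Therefore
\begin{equation}
\label{e.leaves}
\Phi(\Sigma_c\times\{z\})=\Sigma_z\qquad\text{for $z$ close to $c$}.
\end{equation}

\paragraph{The surfaces $\Sigma_c$ are pairwise disjoint.}
Let $c<c'$, and choose $z\in(c,c')$ close to $c$. By~\eqref{e.leaves}, every
point of $\Sigma_c$ lies in $I^-(\Sigma_z)$. If such a point belonged to
$\Sigma_{c'}$, then $\Sigma_z$ would meet $I^+(\Sigma_{c'})$, contrary to
Proposition~\ref{p.compare}(i).

\paragraph{The surfaces $\Sigma_c$ cover $M$.}
Suppose that a point $p$ lies on none of them. Then $\RR$ is the disjoint
union of the sets $\{c\mid\Sigma_c\text{ meets }I^-(p)\}$ and
$\{c\mid\Sigma_c\text{ meets }I^+(p)\}$. Both are open by~\eqref{e.leaves}, so
one of them is $\RR$. Reversing the time orientation exchanges the two cases
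and changes the sign of mean curvatures, so we may assume that
$p\in I^+(\Sigma_c)$ for every $c$. Fix a future-directed timelike curve
starting at $p$, of length $\epsilon>0$. For every $c$, it is the final part
of a timelike curve starting on $\Sigma_c$. This contradicts
Proposition~\ref{p.compare}(ii) as soon as $c>2/\epsilon$.

\paragraph{The function $\tau$.}
We can now define a surjection $\tau:M\to\RR$ by setting $\tau=c$ on
$\Sigma_c$. By~\eqref{e.leaves}, $\tau$ coincides near $\Sigma_c$ with the
second component of $\Phi^{-1}$, so it is a real-analytic submersion. Its
fibers are spacelike and $d\tau(\partial_z\Phi)=1$, so $d\tau$ is positive on
all future-directed timelike vectors. Thus $\tau$ is a CMC time function.

If $\tau'$ is any CMC time function, Proposition~\ref{p.tangency} gives
$\tau'=c$ on $\Sigma_c$ for every $c$, that is, $\tau'=\tau$. Finally, let $S$
be a compact spacelike surface with constant mean curvature $c$. The same
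proposition gives $S\subset\Sigma_c$. Being open and closed in the connected
surface $\Sigma_c$, it equals $\Sigma_c$. \qed

\begin{thebibliography}{99}

\bibitem{ABBZ} L.~Andersson, T.~Barbot, F.~B\'eguin and A.~Zeghib,
Cosmological time versus CMC time in spacetimes of constant curvature,
\emph{Asian J. Math.} \textbf{16} (2012), 37--88.

\bibitem{AMT} L.~Andersson, V.~Moncrief and A.~Tromba, On the global evolution
problem in $2+1$ gravity, \emph{J. Geom. Phys.} \textbf{23} (1997), 191--205.

\bibitem{BBZ} T.~Barbot, F.~B\'eguin and A.~Zeghib, Constant mean curvature
foliations of globally hyperbolic spacetimes locally modelled on $AdS_3$,
\emph{Geom. Dedicata} \textbf{126} (2007), 71--129; arXiv:math/0412111.

\bibitem{BS} F.~Bonsante and J.-M.~Schlenker, Maximal surfaces and the
universal Teichm\"uller space, \emph{Invent. Math.} \textbf{182} (2010),
279--333; arXiv:0911.4124.

\bibitem{BF} D.~Brill and F.~Flaherty, Isolated maximal surfaces in spacetime,
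\emph{Comm. Math. Phys.} \textbf{50} (1976), 157--165.

\bibitem{CW} B.-L.~Chen and R.-B.~Wu, On the existence of maximal foliations
in general relativity, arXiv:2608.26816.

\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, Maximal space-like hypersurfaces in
the Lorentz--Minkowski spaces, \emph{Ann. of Math.} \textbf{104} (1976),
407--419.

\bibitem{EH} K.~Ecker and G.~Huisken, Parabolic methods for the construction
of spacelike slices of prescribed mean curvature in cosmological spacetimes,
\emph{Comm. Math. Phys.} \textbf{135} (1991), 595--613.

\bibitem{GL} G.~J.~Galloway and E.~Ling, A CMC existence result for expanding
cosmological spacetimes, arXiv:2410.16619.

\bibitem{Ger} C.~Gerhardt, $H$-surfaces in Lorentzian manifolds,
\emph{Comm. Math. Phys.} \textbf{89} (1983), 523--553.

\bibitem{Gero} R.~Geroch, Domain of dependence, \emph{J. Math. Phys.}
\textbf{11} (1970), 437--449.

\bibitem{Ham} R.~S.~Hamilton, Three-manifolds with positive Ricci curvature,
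\emph{J. Differential Geom.} \textbf{17} (1982), 255--306.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The large scale structure
of space-time}, Cambridge University Press, 1973.

\bibitem{Mes} G.~Mess, Lorentz spacetimes of constant curvature,
\emph{Geom. Dedicata} \textbf{126} (2007), 3--45.

\bibitem{Mor} C.~B.~Morrey, On the analyticity of the solutions of analytic
non-linear elliptic systems of partial differential equations, I,
\emph{Amer. J. Math.} \textbf{80} (1958), 198--218.

\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry with applications to
relativity}, Academic Press, 1983.

\bibitem{Smo} K.~Smoczyk, Evolution of spacelike surfaces in anti-De Sitter
space by their Lagrangian angle, arXiv:1107.1836.

\bibitem{Tre} E.~Trebeschi, Constant mean curvature hypersurfaces in Anti-de
Sitter space, arXiv:2308.12167.

\end{thebibliography}

\end{document}
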